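\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\GG}{\mathbb G}
\newcommand{\A}{{\bf A}}
\newcommand{\M}{{\bf M}}
\newcommand{\HH}{{\bf H}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\rm TV}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}

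\begin{document}
\title{\bf Spectra of random Hermitian matrices with a small external source: the optimal GUE approximation for the outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A supercritical eigenvalue of multiplicity $r$ in the external source of an $n\times n$ Hermitian matrix model pulls $r$ eigenvalues out of the bulk. We show that, after an analytic change of variable, their joint law is within total variation distance $\cO(r/n)$ of the $r\times r$ Gaussian unitary ensemble (GUE). This holds for every $r$ up to a small multiple of $n$. The potential need only be continuous away from the outliers, no condition is placed on its equilibrium measure, and the source may have many other eigenvalues. For $r\to\infty$ we find the leading constant of the error and show that no increasing change of variable does better. In particular, both the rate $r/n$ and the range of convergence $r=o(n)$ are optimal. We also treat jumping outliers of growing rank.
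\end{abstract}

\tableofcontents

\section{Introduction}

Given a potential $V$ and a deterministic Hermitian matrix $\A$, the external source model is the probability measure
\begin{equation}\label{model}
\PP(d\M)=\frac1{Z_n}e^{-n\Tr(V(\M)-\A\M)}\,d\M
\end{equation}
on $n\times n$ Hermitian matrices. Write $\lambda_1\ge\dots\ge\lambda_n$ for the eigenvalues of $\M$ and $\mathbf a=(a_1\ge\dots\ge a_n)$ for those of $\A$. We study the effect of one eigenvalue $a>0$ of $\A$ that has multiplicity $r$, and we set
\[
\kappa:=\frac rn .
\]

For $V(x)=x^2/2$ and $a>1$, P\'ech\'e \cite{Pe} showed that $r$ eigenvalues leave the bulk. She obtained the fluctuations of the $r\times r$ GUE for fixed $r$, and sine and Tracy--Widom statistics for $r\to\infty$, $r=o(n)$. Bertola, Buckingham, Lee and Pierce \cite[Theorem 1.1]{BBLP} proved that the GUE behavior is universal. They assume that $\A$ has only the eigenvalues $a$ and $0$, that $r=Cn^\gamma$ with $\gamma<1$, and that $V$ is analytic with a regular single-band equilibrium measure. They approximate the correlation kernel near the outliers by the GUE kernel, with an error term $\cO(\kappa^{1/2})$. Baik and Wang \cite{BW1,BW2} allow several bands and distinct nonzero eigenvalues of $\A$, for regular analytic $V$ and fixed rank. The critical regime, which is not our subject, is studied in \cite{BBLP2}.

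It is natural to ask whether the \emph{whole} group of outliers is a GUE, for which $r$ this is true, and how large the error is. We answer these questions. Of the hypotheses of \cite{BBLP} on $V$, we keep only growth at infinity and the local conditions at the position of the outliers.

\subsection{Definition of the supercritical and jumping outlier regimes}

Fix $a_-\le0\le a_+$. Throughout, $V:\R\to\R$ is continuous and
\begin{equation}\label{growth}
\lim_{|x|\to\infty}\frac{V(x)-\max(a_-x,a_+x)}{\log(1+x^2)}=\infty .
\end{equation}
Let $\mu$ be the probability measure minimizing $\int V\,d\mu-\iint\log|s-t|\,d\mu\,d\mu$, and let $[\alpha,\beta]$ be the convex hull of its support. Define
\[
g(x):=\int\log|x-s|\,\mu(ds),\qquad P_1:=-V+2g+l_1,\qquad P_2(x):=-V(x)+ax+g(x).
\]
The measure $\mu$ has no atoms, $g$ is continuous, and the constant $l_1$ can be chosen so that $P_1\le0$ with equality on the support \cite[Chapter I]{ST}. For $b\in[a_-,a_+]$ put
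\begin{equation}\label{Phi}
\Phi_b(x):=P_1(x)+\int_\beta^x\psi_b(t)\,dt,\qquad
\psi_b(t):=\begin{cases}\max(b-g'(t),0),&t>\beta,\\ 0,&\alpha\le t\le\beta,\\ \min(b-g'(t),0),&t<\alpha.\end{cases}
\end{equation}
This function is jointly continuous in $(b,x)$ and tends to $-\infty$ as $|x|\to\infty$, uniformly in $b$.

\begin{defn}
Let $a>0$ satisfy $\max\Phi_a>0$. We are in the {\bf supercritical regime} if the maximum is attained at a single point $a^\star$, and in the {\bf jumping outlier regime} if it is attained at several points.
\end{defn}

To compare with \cite{BBLP}, let $b^\star=\inf\{x>\beta:g'(x)<a\}$ and $P_3=P_2-P_1$. Then $\Phi_a=P_1\le0$ on $(-\infty,b^\star]$, and $\Phi_a=P_2-P_3(b^\star)$ on $[b^\star,\infty)$. So all three cases of the supercritical regime of \cite{BBLP} are included. Every maximizer satisfies $a^\star>\beta$ and $g'(a^\star)<a$.

\subsection{The eigenvalue density and its connection to Brownian bridges}

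For $b,x\in\R^N$ let $\Delta(x)=\prod_{i<j}(x_i-x_j)$ and
\[
\cI(b,x):=\int_{U(N)}e^{n\Tr({\rm diag}(b)U{\rm diag}(x)U^*)}dU,\qquad D(b,x):=\Delta(x)\cI(b,x),\qquad \cD(b,x):=\det[e^{nb_ix_j}].
\]
The Harish-Chandra--Itzykson--Zuber formula states that $D(b,x)=c_{N,n}\cD(b,x)/\Delta(b)$. The eigenvalues of $\M$ have density proportional to
\begin{equation}\label{density}
\Delta(\lambda)D(\mathbf a,\lambda)\prod_je^{-nV(\lambda_j)},
\end{equation}
and their correlation functions are determinants of a kernel $K_n$ \cite{ZJ}.

Now let $b$ and $x$ be strictly decreasing, and take independent Brownian bridges on $[0,1]$, with diffusivity $1/n$, from $b_i$ to $x_i$. By the Karlin--McGregor formula \cite{KM},
\begin{equation}\label{KMcG}
\text{Prob(the bridges do not meet)}=e^{-n\sum b_ix_i}\,\cD(b,x).
\end{equation}

In place of the Riemann--Hilbert problem of \cite{BBLP}, we use \eqref{KMcG} and total positivity \cite{KR,Sk,KT} to factor \eqref{density} into an outlier part and a remainder. Several steps draw on earlier ideas.
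\begin{itemize}
\item The integral in \eqref{Phi} is the one that governs spherical integrals of small rank \cite{GM,HK}.
\item Comparing a log-gas with the GUE by a change of variable is due to Shcherbina \cite{Sh} and to Bekerman, Figalli and Guionnet \cite{BFG}. A conformal coordinate at $a^\star$ is also central in \cite{BBLP}.
\item A self-consistent potential was used to remove a smooth interaction by G\"otze and Venker \cite{GV}.
\item For orthogonal polynomial ensembles, the variance bound behind Lemma \ref{conc} follows from the Christoffel--Darboux formula; see \cite{BD}.
\end{itemize}

\subsection{Assumptions on $\A$ and $V$ and results}

\begin{assumption}\label{ass}
The data $V$, $a_\pm$, $a\in(0,a_+]$ and $\eta_0>0$ are fixed, and:
\begin{itemize}
\item[(i)] $V$ is continuous and satisfies \eqref{growth}.
\item[(ii)] The spectrum of $\A$ lies in $[a_-,a_+]$, and $\Tr|\A|\le\kappa_0n$.
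\item[(iii)] $a_{k_0+1}=\dots=a_{k_0+r}=a$ for some $k_0\ge0$ and $r\ge1$. All other eigenvalues of $\A$ are at distance at least $\eta_0$ from $a$.
\item[(iv)] $\max\Phi_a>0$, and the maximum is attained at the points $a_1^\star<\dots<a_q^\star$. Near each of them $V$ is real-analytic and $P_2''<0$.
\end{itemize}
\end{assumption}

The constant $\kappa_0>0$ is sufficiently small and $n$ is sufficiently large, depending only on the data. The same dependence is understood for the constants $c,C>0$, which may change from line to line. Condition (ii) holds for every source with spectrum in $[a_-,a_+]$ whose rank is at most a small multiple of $n$. The equilibrium measure may have any number of bands and any singularities.

Write $y=(\lambda_{k_0+1},\dots,\lambda_{k_0+r})$, and write $x$ for the vector of the remaining eigenvalues. Let $\HH$ be the $r\times r$ GUE matrix with density proportional to $e^{-n\Tr\HH^2/2}$. Its ordered eigenvalues are $u=(u_1,\dots,u_r)$, with law $\GG$ and kernel $K_r^{\rm GUE}$. The variable $\zeta=u/\sqrt\kappa$ has the scale of the local coordinate in \cite{BBLP}. Maps of $\R$ act on vectors entrywise. The distance $\TV$ between two random vectors is the largest difference of the probabilities that their laws give to one event. When $q=1$, let $T_0$ be the increasing analytic solution of
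\[
P_2(T_0(u))=P_2(a^\star)-u^2/2,\qquad T_0(0)=a^\star .
\]

\begin{thm}\label{main}
Suppose Assumption \ref{ass} holds with $q=1$. There are a fixed closed interval $J$ centered at $a^\star$, a fixed compact set $\Sigma$ disjoint from $J$, and an increasing homeomorphism $T=T_{n,\A}$ of $\R$, analytic in a fixed disk about $0$, with the following properties.
\begin{itemize}
\item[(a)] With probability at least $1-e^{-cn}$, all entries of $y$ lie in $J$ and all entries of $x$ lie in $\Sigma$.
\item[(b)] We have
\[
\TV\big(y,T(u)\big)\le C\,\frac rn .
\]
The joint law of $(y,x)$ is within $C\sqrt{r/n}$ of the product of its marginals.
\item[(c)] For $m\le r$ and real $t_1,\dots,t_m$ with $\sum t_i^2\le c$,
\[
\det\big[K_n(T(t_i),T(t_j))\big]_{i,j=1}^m\prod_{i=1}^mT'(t_i)=\det\big[K_r^{\rm GUE}(t_i,t_j)\big]_{i,j=1}^m\Big(1+\cO_m\Big(\frac rn+\sum t_i^2\Big)\Big).
\]
\end{itemize}
If $n\to\infty$ and $\Tr|\A|=o(n)$, then $T\to T_0$ uniformly in the disk.
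\end{thm}

The window of \cite{BBLP} corresponds to $t_i=\cO(\sqrt\kappa)$, where (c) has \emph{relative} error $\cO(\kappa)$. We state (c) for determinants because these do not depend on the conjugation of the kernel. Part (b) transfers every limit law for the GUE to $T^{-1}(y)$ whenever $r=o(n)$, whether it concerns the bulk, the edge, or extreme gaps.

The next theorem identifies the error. Let $w_k=-P_2^{(k)}(a^\star)$. Fix $f\in C_c^\infty(\R)$ with $f(s)=1/(a^\star-s)$ on $\Sigma$ and $f=0$ on $J$, and put
\begin{equation}\label{theta}
\vartheta_n:=\frac{w_3^2-w_2w_4}{24w_2^3}+\frac{\Var\Tr f(\M)}{2w_2}.
\end{equation}

\begin{thm}\label{sharp}
In Theorem \ref{main}, let $n\to\infty$ with $\Tr|\A|=o(n)$. Then $\vartheta_n$ is bounded and
\begin{equation}\label{exactTV}
\TV\big(y,T(u)\big)=\Big(\sqrt{\tfrac2{\pi e}}\,|\vartheta_n|+o(1)\Big)\frac rn .
\end{equation}
If also $r\to\infty$, the infimum of $\TV(y,S(u))$ over all strictly increasing $S:\R\to\R$ satisfies the same formula. For $V(x)=x^2/2$ and any $a>1$,
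\[
\vartheta_n\to\frac{3a^2-1}{12(a^2-1)^3}>0 .
\]
\end{thm}

By \eqref{theta}, $\vartheta_n$ also stays away from zero for every potential with $w_3^2>w_2w_4$. Theorem \ref{sharp} applies to all sequences of sources. So for these potentials, and for the Gaussian one, there are $r_0$ and $\kappa_1>0$ such that the infimum is at least $c\,r/n$ whenever $r\ge r_0$ and $\Tr|\A|\le\kappa_1n$. Thus convergence fails when $r$ is a small fixed multiple of $n$.

For jumping outliers of fixed rank see \cite{BW2}. For growing rank we have the following.

\begin{thm}\label{jump}
Suppose Assumption \ref{ass} holds with $q\ge2$. There are fixed disjoint intervals $J_i$ centered at $a_i^\star$, and an event $\cB$ of probability at least $1-e^{-cn}$, on which the eigenvalues in $\bigcup J_i$ are exactly the entries of $y$. Let $r_i$ be the number of them in $J_i$.
\begin{itemize}
\item[(a)] Condition on $\cB$ and on any value of $(r_1,\dots,r_q)$. The $q$ groups are then within total variation distance $Cr/n$ of $(T_1(u^{(1)}),\dots,T_q(u^{(q)}))$. Here the $u^{(i)}$ are independent GUE spectra of sizes $r_i$, normalized as above. The $T_i$ are increasing maps, analytic near $0$, that depend on $n$, $\A$ and $(r_1,\dots,r_q)$.
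\item[(b)] Suppose also that $\A$ has only the eigenvalues $a$ and $0$, and that $V$ is analytic, single-band and regular in the sense of \cite{DKMVZ}. If $r\to\infty$ and $r=o(n)$, then $r_i/r\to1/q$ in probability for each $i$.
\end{itemize}
\end{thm}

\section{The supercritical regime}

Sections \ref{s-est}--\ref{s-sep} apply to any $q\ge1$.

\subsection{Three estimates on the eigenvalue density}\label{s-est}

Vectors are listed in decreasing order. Put $G_k(b,x)=n^{-1}\partial_{x_k}\log\cI(b,x)$. The vector $(G_k)$ is the image of $b$ under a doubly stochastic matrix, and $\log\cI$ is symmetric and convex in $x$. Hence
\begin{equation}\label{basic}
b_1\ge G_1\ge\dots\ge G_N\ge b_N,\qquad \sum_k|G_k|\le\sum_k|b_k| .
\end{equation}
The next three lemmas are proved in Appendix \ref{app}. We write $x_{>l}$ for $x$ without its first $l$ entries.

\begin{lemma}\label{force}
Let $b\in\R^N$ be decreasing and $x\in\R^N$ strictly decreasing.
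\begin{itemize}
\item[(a)] For $0\le l<k\le m\le N$,
\[
b_m-\frac1n\sum_{j>m}\frac1{x_k-x_j}\le G_k(b,x)\le G_{k-l}(b_{>l},x_{>l})+\frac1n\sum_{j\le l}\frac1{x_j-x_k}.
\]
\item[(b)] For $x_2<s<x_1$ and $0\le m<N$,
\[
\frac1n\partial_{x_1}\log D(b,x)\le\max\Big\{b_1,\ b_{m+1}+\frac1n\sum_{j\ge2}\frac1{s-x_j}\Big\}+\frac m{n(x_1-s)} .
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{bridge}
Let $b,x\in\R^N$ be strictly decreasing, $s>x_1$, $\eps,\eta>0$, $0\le m<N$, and
\[
b_0\ge\eta+\max\Big\{b_1,\ b_{m+1}+\frac1n\sum_j\frac1{s-x_j}\Big\}+\frac m{n\eps}.
\]
Condition the bridges from $b$ to $x$ not to meet. An independent bridge from $b_0$ to $s+2\eps$ stays above all of them with probability at least $1-e^{-n\eta\eps}$.
\end{lemma}

A \emph{box} is the set of decreasing $x\in\R^N$ with $s_j\le x_j\le t_j$ for all $j$, where $(s_j)$ and $(t_j)$ are nonincreasing. Write $X_\varphi=\sum_j\varphi(x_j)$.

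\begin{lemma}\label{conc}
Consider a probability density proportional to $\Delta(x)D(b,x)\prod w(x_j)$ on a box contained in $(-\Lambda,\Lambda)^N$, with $w$ positive and continuous. For every Lipschitz function $\varphi$,
\[
\Var X_\varphi\le13\Lambda^2\Lip(\varphi)^2,\qquad \log\E\,e^{X_\varphi-\E X_\varphi}\le7\Lambda^2\Lip(\varphi)^2 .
\]
\end{lemma}

\subsection{Location of the eigenvalues}

\begin{prop}\label{loc}
Suppose (i) and (ii) of Assumption \ref{ass} hold. There is a constant $\Lambda$ with the following property. Given $\delta>0$, if $\kappa_0$ is small and $n$ is large, then with probability at least $1-e^{-c(\delta)n}$, for every $k$,
\begin{equation}\label{three}
|\lambda_k|\le\Lambda,\qquad \big|\mu([\lambda_k,\infty))-k/n\big|\le\delta,\qquad \Phi_{a_k}(\lambda_k)\ge\max\Phi_{a_k}-\delta .
\end{equation}
\end{prop}

\begin{proof}
Label the eigenvalues at random. Given $n-1$ of them, $\lambda'$, the last one has density proportional to $e^{nH(t)}$, where
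\[
H(t)=\frac2n\sum_j\log|t-\lambda_j'|-V(t)+F(t),\qquad F(t)=\frac1n\log\cI(\mathbf a,(t,\lambda')),\qquad a_-\le F'\le a_+ .
\]
We have $|t-z|^2\le(1+t^2)(1+z^2)$ and $2\int_0^1\log|s-z|\,ds\ge\log(1+z^2)-C$ for real $z$. Jensen's inequality gives $\int e^{nH}\ge\exp(n\int_0^1H)$. So the conditional density is at most
\[
\exp n\big(C+\log(1+t^2)-V(t)+\max(a_-t,a_+t)\big).
\]
By \eqref{growth}, the first bound in \eqref{three} fails with probability at most $e^{-n}$ when $\Lambda$ is large.

On $[-\Lambda,\Lambda]^n$ we have $|\log\cI(\mathbf a,\lambda)|\le\Lambda\kappa_0n^2$. For $\A=0$, the empirical measure lies outside a given weak neighborhood of $\mu$ with probability at most $e^{-cn^2}$ \cite[Theorem 2.6.1]{AGZ}. Since $\mu$ has no atoms, this gives the second bound for small $\kappa_0$.

For the third bound, consider any sequence with $n\to\infty$ and $\Tr|\A|=o(n)$, together with strictly decreasing $\lambda\in[-\Lambda,\Lambda]^n$ whose empirical measures tend to $\mu$. Suppose $k=k(n)$ satisfies $a_k\to b$ and $\lambda_k\to\ell$. Let $\lambda'$ be $\lambda$ without $\lambda_k$. We claim that for almost every $t$,
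\begin{equation}\label{claim}
\liminf F'(t)\ge\psi_b(t)\ \text{ if }t>\ell,\qquad \limsup F'(t)\le\psi_b(t)\ \text{ if }t<\ell .
\end{equation}
If $t>\alpha$, a positive fraction of the points lie below $t$, so \eqref{basic} gives $\liminf F'(t)\ge0$. Likewise $\limsup F'(t)\le0$ if $t<\beta$. This settles $t\in(\alpha,\beta)$. By reflection it remains to treat $t>\beta$.

If $t>\max(\ell,\beta)$, then $t$ is among the $k$ largest entries of $(t,\lambda')$. Lemma \ref{force}(a) gives
\[
F'(t)\ge a_k-\frac1n\sum_{j>k}\frac1{t-\lambda_j}\ge b-g'(t)-o(1).
\]
If $\beta<t<\ell$, take $0<h<\ell-t$ and let $l$ be the number of entries of $\lambda'$ above $t+h$. Then $k-1\le l=o(n)$. Let $\widetilde F$ be defined like $F$ after deleting these entries and $a_1,\dots,a_l$. By Lemma \ref{force}(a) and convexity,
\[
F'(t)\le\frac l{nh}+\widetilde F'(t)\le o(1)+\widetilde F'(t+3h).
\]
Apply Lemma \ref{force}(b) with $s=t+2h$ and $m=\#\{j:a_j>h\}=o(n)$. Since $a_{l+1}\le a_k$,
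\[
\limsup\widetilde F'(t+3h)\le\max\{b,\,h+g'(t+2h)\}-g'(t+3h).
\]
Letting $h\to0$ completes the proof of \eqref{claim}.

By Fatou's lemma, $\liminf(F(t)-F(\lambda_k))\ge\int_\ell^t\psi_b$ for every $t$. Upper semicontinuity gives $\limsup n^{-1}\sum_j\log|\lambda_k-\lambda'_j|\le g(\ell)$. For a bounded interval $I$, the function $s\mapsto\int_I\log|t-s|\,dt$ is continuous. Jensen's inequality on $I$ therefore yields
\[
\liminf\Big(\frac1n\log\int e^{nH}-H(\lambda_k)\Big)\ge\frac1{|I|}\int_I\Phi_b-\Phi_b(\ell).
\]
Shrinking $I$ to a maximizer makes the right side $\max\Phi_b-\Phi_b(\ell)$.

By compactness there is thus a $\delta'\in(0,\delta]$ with the following property, for small $\kappa_0$ and large $n$. If the first two bounds in \eqref{three} hold for all indices with $\delta'$ in place of $\delta$, and the third fails at $k$, then the conditional density at $\lambda_k$ is at most $e^{-n\delta/2}$. Summing over the $n$ labels, this event has probability at most $2\Lambda ne^{-n\delta/2}$.
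\end{proof}

\subsection{Separation of the outliers}\label{s-sep}

Let $b>a$. Then $\Phi_b-\Phi_a$ is nondecreasing, so $\Phi_b(t)\le\Phi_b(a_q^\star)$ for $t\le a_q^\star$. Also $\Phi_b'(a_q^\star)=b-a>0$. Hence all maximizers of $\Phi_b$ lie strictly to the right of $a_q^\star$. For $b<a$ they lie strictly to the left of $a_1^\star$ by the same argument, since $\psi_b(a_1^\star)<\psi_a(a_1^\star)$.

Fix $\eta\in(0,\eta_0/4]$ with $g'(a_1^\star)<a-6\eta$. By compactness in $b$, we can then fix $\eps>0$ so that:
\begin{itemize}
\item $a_1^\star-7\eps>\beta$ and $g'(a_1^\star-6\eps)<a-6\eta$;
\item the maximizers of $\Phi_b$ are below $a_1^\star-7\eps$ for $b\le a-\eta_0$, and above $a_q^\star+7\eps$ for $b\ge a+\eta_0$;
\item the disks $|z-a_i^\star|<2\eps$ are disjoint, and $V$ extends analytically to each.
\end{itemize}
Enlarge $\Lambda$ so that $-\Lambda<\alpha$ and $\Lambda>a_q^\star+7\eps$, and put $\Sigma=[-\Lambda,\Lambda]\setminus(a_1^\star-7\eps,a_q^\star+7\eps)$. Let $J_i\subset[a_i^\star-\eps,a_i^\star+\eps]$ be fixed closed intervals centered at $a_i^\star$, to be specified in Section \ref{s-mod}, and let $J=\bigcup J_i$. After the $J_i$ we choose a small $\delta$, and then $\kappa_0$.

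Index $x$ by $j\in\{1,\dots,n\}\setminus\{k_0+1,\dots,k_0+r\}$, and let $\mathbf a'$ consist of the corresponding $a_j$. Let $\cX$ be the set of decreasing $x$ such that
\begin{gather*}
|x_j|\le\Lambda,\qquad|\mu([x_j,\infty))-j/n|\le\delta,\\
x_j\ge a_q^\star+7\eps\ \text{ for }j\le k_0,\qquad x_j\le a_1^\star-7\eps\ \text{ for }j>k_0+r .
\end{gather*}
This is a box. For $x\in\cX$, the measure $n^{-1}\sum\delta_{x_j}$ is as close to $\mu$ as we wish when $\delta$ and $\kappa_0$ are small. Define
\[
\cB:=\{y\in J^r,\ x\in\cX\}.
\]
Proposition \ref{loc}, with a sufficiently small parameter, gives $\PP(\cB)\ge1-e^{-cn}$.

\begin{prop}\label{factor}
On $\cB$, the density \eqref{density} is a constant multiple of
\begin{equation}\label{twogas}
\Pi\cdot\Delta(y)^2\prod_ie^{-n(V(y_i)-ay_i)}\cdot\prod_{i,j}|y_i-x_j|\cdot\Delta(x)D(\mathbf a',x)\prod_je^{-nV(x_j)},
\end{equation}
where $1-4e^{-n\eta\eps}\le\Pi=\Pi(y,x)\le1$.
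\end{prop}

\begin{proof}
Perturb $\mathbf a$ slightly so that its entries are distinct. Split the bridges from $\mathbf a$ to $\lambda$ into an upper group ($j\le k_0$), a middle group, and a lower group ($j>k_0+r$). Condition each group separately not to meet itself. Add two independent bridges, one from $a-2\eta$ to $a_1^\star-4\eps$ and one from $a+2\eta$ to $a_q^\star+4\eps$.

Apply Lemma \ref{bridge} to the lower group, with $s=a_1^\star-6\eps$ and $m=\#\{j:a_j>\eta\}\le C\kappa_0n$. The maximum in that lemma is at most $a-4\eta$, up to the perturbation. So the first added bridge stays above the lower group, except with probability $e^{-n\eta\eps}$.

The other two groups have at most $C\kappa_0n$ members. For them we use Lemma \ref{bridge} or its reflection with $m=0$, taking $s=a_1^\star-2\eps$, $a_q^\star+2\eps$ and $a_q^\star+6\eps$ in turn. Except with probability $3e^{-n\eta\eps}$, the middle group stays between the added bridges and the upper group stays above the second one.

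Hence the three groups are disjoint with probability at least $1-4e^{-n\eta\eps}$. Conditioning further on the upper and lower groups being disjoint can only increase this probability. By \eqref{KMcG}, the resulting probability is
\[
\Pi=\frac{\cD(\mathbf a,\lambda)}{\cD((a_{k_0+1},\dots,a_{k_0+r}),y)\,\cD(\mathbf a',x)} .
\]
Express this through $D$ and remove the perturbation. Since $D((a,\dots,a),y)=\Delta(y)e^{na\sum y_i}$, we obtain \eqref{twogas}.
\end{proof}

\subsection{Modified potential and the change of variable}\label{s-mod}

For the rest of this section $q=1$. Fix $\varrho>0$ so small that $T_0$ is analytic on $|u|\le4\varrho$ and satisfies there
\[
|T_0-a^\star|\le\eps/2,\qquad|T_0'/T_0'(0)-1|\le1/4 .
\]
Let $\mathcal A$ be the real Banach space of bounded analytic functions on $|u|<4\varrho$ that are real on the real axis. Let $\mathcal W$ be the corresponding space on $|z-a^\star|<\eps$. Real-analytic functions near $a^\star$ are identified with their continuations. For $T\in\mathcal A$ near $T_0$ put
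\[
L_T(u,v):=\log\frac{T(u)-T(v)}{u-v},\qquad|u|<4\varrho,\ |v|\le3\varrho .
\]
By the maximum principle in $u$, the difference quotient has modulus at most $2\|T\|/\varrho$. For $T=T_0$ it lies within $T_0'(0)/4$ of $T_0'(0)$. So $L_T$ is bounded and depends smoothly on $T$.

\begin{lemma}\label{ift}
Let $W\in\mathcal W$ be close to $-P_2$, and let $\omega$ be a measure on $[-\varrho,\varrho]$ of small total variation. There is a $T\in\mathcal A$ such that
\begin{equation}\label{transport}
W(T(u))-2\int L_T(u,v)\,\omega(dv)=\frac{u^2}2+{\rm const}.
\end{equation}
It depends continuously on $(W,\omega)$ and equals $T_0$ at $(-P_2,0)$.
\end{lemma}

\begin{proof}
The map $(T,c,W,\omega)\mapsto W\circ T-2\int L_T\,d\omega-u^2/2-c$ into $\mathcal A$ is continuously differentiable. It vanishes at $(T_0,-P_2(a^\star),-P_2,0)$. Its derivative there with respect to $(T,c)$ is $(\dot T,\dot c)\mapsto u\dot T/T_0'-\dot c$. This is an isomorphism of $\mathcal A\times\R$ onto $\mathcal A$, so the implicit function theorem applies.
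\end{proof}

Choose $J$ inside the interior of $T_0([-\varrho,\varrho])$. For $T$ near $T_0$, extend $T|_{[-3\varrho,3\varrho]}$ to an increasing homeomorphism of $\R$. Then $[-\varrho_1,\varrho_1]\subset T^{-1}(J)\subset[-\varrho,\varrho]$ for a fixed $\varrho_1>0$. Let $\hat u_i$ be the point of $[-\varrho,\varrho]$ nearest to $u_i$, and set
\[
\sigma:=\E_\GG\sum_i\delta_{\hat u_i},\qquad\nu:=\sum_i\delta_{\hat u_i}-\sigma .
\]

We now choose the potential felt by the outliers. Let $\mathcal C$ be the weakly closed convex hull of $\{\sum_j\delta_{x_j}:x\in\cX\}$, which is compact. For $\tau\in\mathcal C$ put
\[
W_\tau(z):=V(z)-az-\frac1n\int\log|z-s|\,\tau(ds).
\]
For small $\delta$ and $\kappa_0$, Lemma \ref{ift} applies to $(W_\tau,\sigma/n)$ and gives a map $T_\tau$. Let $\QQ_\tau$ be the probability measure on $\cX$ with density proportional to
\begin{equation}\label{Q}
\Delta(x)D(\mathbf a',x)\prod_j\exp\Big(-nV(x_j)+\int\log|T_\tau(v)-x_j|\,\sigma(dv)\Big).
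\end{equation}
The map $\tau\mapsto\E_{\QQ_\tau}\sum\delta_{x_j}$ is continuous from $\mathcal C$ to itself. By the Schauder--Tychonoff theorem it has a fixed point $\tau$. We take $T=T_\tau$, $L=L_T$ and $\QQ=\QQ_\tau$. Then $\nu_x:=\sum\delta_{x_j}-\tau$ has mean zero under $\QQ$.

\begin{prop}\label{exact}
The law of $(T^{-1}(y),x)$, restricted to $\cB$, has density
\begin{equation}\label{R}
\mathcal R(u,x)=\mathcal Z^{-1}\,\Pi\,{\bf 1}_\Omega(u)\,e^{\Psi},\qquad\Psi:=\iint L\,d\nu\,d\nu+\int\varphi_u\,d\nu_x,
\end{equation}
with respect to $\GG\otimes\QQ$. Here $\mathcal Z$ is a constant, $\Omega=\{u:T(u)\in J^r\}$, and $\varphi_u(s)=\int\log|T(v)-s|\,\nu(dv)$.
\end{prop}

\begin{proof}
Substitute $y=T(u)$ in \eqref{twogas}. On $\Omega$ we have $\hat u=u$. Up to additive constants,
\begin{align*}
\log\frac{\Delta(T(u))^2\prod T'(u_i)}{\Delta(u)^2}&=\sum_{i,j}L(u_i,u_j)=\iint L\,d\nu\,d\nu+2\sum_i\int L(u_i,v)\,\sigma(dv),\\
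\sum_{i,j}\log|T(u_i)-x_j|&=\int\varphi_u\,d\nu_x+\sum_i\int\log|T(u_i)-s|\,\tau(ds)+\sum_j\int\log|T(v)-x_j|\,\sigma(dv).
\end{align*}
By \eqref{transport}, the terms depending on a single $u_i$ add up to $-nu_i^2/2$ plus a constant. The terms depending only on $x$ give \eqref{Q}.
\end{proof}

\subsection{Error analysis in the supercritical case}

For Lipschitz $\varphi$, the function $\Tr\varphi(\HH)$ has squared Hilbert--Schmidt gradient $\sum\varphi'(u_i)^2$. The Gaussian Poincar\'e and concentration inequalities \cite[Sections 2.3, 4.4]{AGZ} give, for $p\ge1$,
\begin{equation}\label{gauss}
\Var\Tr\varphi(\HH)\le\frac1n\E\sum_i\varphi'(u_i)^2,\qquad\|\Tr\varphi(\HH)-\E\Tr\varphi(\HH)\|_{L^p}\le C\sqrt{p\kappa}\,\Lip(\varphi).
\end{equation}
The operator norm satisfies $\E\|\HH\|\le C\sqrt\kappa$. For small $\kappa_0$, concentration then gives
\begin{equation}\label{norm}
\E\|\HH\|^4\le C\kappa^2,\qquad\GG(\Omega^c)\le\GG(\|\HH\|>\varrho_1)\le e^{-cn}.
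\end{equation}
Since $\kappa\ge1/n$, exponentially small terms are $\cO(\kappa^2)$. Define
\[
\xi_k:=\int v^k\,\nu(dv),\qquad\Xi:=\sum_{k\ge1}\frac{|\xi_k|}{(3\varrho)^k},\qquad\Xi':=\sum_{k\ge2}\frac{|\xi_k|}{(3\varrho)^k},\qquad\Theta(u):=\log\E_\QQ e^{\Psi}.
\]
Let $L_{11}=\partial_u\partial_vL(0,0)$, $c_1(s)=T'(0)/(T(0)-s)$, and
\[
\widetilde\vartheta_n:=L_{11}+\tfrac12\Var_\QQ X_{c_1}.
\]
This quantity is bounded, by Lemma \ref{conc}.

\begin{lemma}\label{err}
For small $\kappa_0$:
\begin{itemize}
\item[(a)] $\|\Xi\|_{L^p(\GG)}\le C\sqrt{p\kappa}$ for $p\ge1$, and $\|\Xi'\|_{L^2(\GG)}\le C\kappa$.
\item[(b)] $|\Theta|\le C\Xi^2$, and $\Theta=\widetilde\vartheta_n\xi_1^2+\cO(\Xi\Xi'+\Xi^3)$.
\item[(c)] $\mathcal Z=1+\cO(\kappa)$, and $\|\mathcal R-1\|_{L^2(\GG\otimes\QQ)}\le C\sqrt\kappa$.
\item[(d)] Let $Y=\kappa^{-1/2}\sum u_i$, a standard Gaussian under $\GG$. The density of $T^{-1}(y)$ with respect to $\GG$ is
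\begin{equation}\label{expansion}
1+\kappa\widetilde\vartheta_n(Y^2-1)+\cO(\kappa^{3/2})\quad\text{in }L^1(\GG).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $u\mapsto\hat u^k$ has Lipschitz constant $k\varrho^{k-1}$. For $k\ge2$ its derivative has modulus at most $k\varrho^{k-2}|u|$. Apply \eqref{gauss}, use $\E\sum u_i^2=r^2/n$, and sum over $k$.

(b) Expand $L=\sum L_{kl}u^kv^l$ and $\log|T(v)-s|=\sum c_k(s)v^k$. Cauchy's estimates give $|L_{kl}|\le C(3\varrho)^{-k-l}$, and $\Lip(c_k)\le C(3\varrho)^{-k}$ on $\Sigma$. Since $\xi_0=0$,
\[
\iint L\,d\nu\,d\nu=L_{11}\xi_1^2+\cO(\Xi\Xi'),\qquad\Lip(\varphi_u)\le C\Xi,\qquad\Lip(\varphi_u-\xi_1c_1)\le C\Xi' .
\]
Put $U=\int\varphi_u\,d\nu_x$. By Jensen's inequality and Lemma \ref{conc},
\begin{equation}\label{subg}
0\le\log\E_\QQ e^{tU}\le Ct^2\Xi^2\qquad(t\in\R).
\end{equation}
This gives the first claim. It also gives $\log\E_\QQ e^U=\frac12\E_\QQ U^2+\cO(\Xi^3)$: for $\Xi\le1$ use Taylor's formula, and for $\Xi>1$ both terms are $\cO(\Xi^2)$. Finally, Lemma \ref{conc} gives $\E_\QQ U^2=\xi_1^2\Var_\QQ X_{c_1}+\cO(\Xi\Xi')$.

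(c) By (a), $\E e^{C\Xi^2}=1+\cO(\kappa)$ for any fixed $C$, once $\kappa_0$ is small. By \eqref{subg}, both $\E e^{\Psi}$ and $\E e^{2\Psi}$ are then $1+\cO(\kappa)$, so $\E(e^\Psi-1)^2=\cO(\kappa)$. Inserting $\Pi{\bf 1}_\Omega$ changes these expectations by exponentially small amounts, and $\mathcal R$ has total mass $\PP(\cB)$. Both claims follow.

(d) On $\Omega$ we have $\xi_1=\sqrt\kappa\,Y$, because $\sigma$ is symmetric. By (a) and (b), ${\bf 1}_\Omega e^\Theta=1+\kappa\widetilde\vartheta_nY^2+\cO(\kappa^{3/2})$ in $L^1$. Integrate \eqref{R} over $x$ and normalize.
\end{proof}

\subsection{The correlation functions and proof of Theorem \ref{main}}

We use the following domination theorem \cite{Go}, \cite[Section 3]{Ly}.
\begin{itemize}
\item[(D)] If $H_1\subset H_2$ are finite-dimensional subspaces of $L^2(\R)$, the determinantal processes of the orthogonal projections onto them can be coupled so that the first is a subset of the second.
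\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is the bound on $\PP(\cB)$. Part (b) follows from Lemma \ref{err}(c) and (d). If $\Tr|\A|=o(n)$, then $\QQ$ is within $o(1)$ of the law of $x$ in total variation. Proposition \ref{loc} then gives $\tau/n\to\mu$. Hence $W_\tau\to-P_2$ and $T\to T_0$.

For (c) we may assume that the $t_i$ are distinct and lie in $[-\varrho_1,\varrho_1]$. The left side is the $m$-point correlation function of $T^{-1}(\lambda)$. We split it into the contributions of $\cB$ and $\cB^c$.

By \eqref{R}, the contribution of $\cB$ is
\[
\det[K_r^{\rm GUE}(t_i,t_j)]\,(1+\cO(\kappa))\,\E^t[{\bf 1}_\Omega e^\Theta],
\]
where $\E^t$ refers to the GUE conditioned to have eigenvalues at $t_1,\dots,t_m$. Its other $r-m$ eigenvalues form the projection process of the space
\[
\Big\{P(u)\,e^{-nu^2/4}:\ \deg P<r,\ P(t_1)=\dots=P(t_m)=0\Big\}.
\]
By (D), the conditioned spectrum is obtained from that of $\HH$ by replacing $m$ points with the $t_i$. It lies in $\Omega$ if $\|\HH\|\le\varrho_1$, and its value of $\Xi$ is at most
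\[
\Xi(u)+Cm\big(\max_i|t_i|+\min(\|\HH\|,\varrho)\big).
\]
Lemma \ref{err}(a),(b) and \eqref{norm} now give
\[
\big|\E^t[{\bf 1}_\Omega e^\Theta]-1\big|\le e^{-cn}+C_m\E\Big[\big(\Xi^2+\max_it_i^2+\|\HH\|^2\big)e^{C\Xi^2}\Big]\le C_m\Big(\kappa+\sum t_i^2\Big).
\]

For the contribution of $\cB^c$, fix $n-m$ points $\lambda'$ and let the other points $z$ vary in $J^m$. Whether the configuration belongs to $\cB$ depends only on $\lambda'$. The symmetrized density has the form $\Delta(z)^2Q(z)^2e^{h(z)}$. Here $Q$ is a polynomial of degree at most $n$ in each variable, and $h$ is $Cn$-Lipschitz in each variable by \eqref{basic}.

Take a cube in $J^m$ of side $1/n$ that contains $z$. By Markov's inequality for polynomials, $|Q|$ is at least half its maximum over this cube on some subcube of side $1/(4mn^3)$. The integral of $\Delta^2$ over any such subcube is at least $c_mn^{-3m^2}$, since translation does not change the top-degree part of $\Delta$. So the density at $(z,\lambda')$ is at most $C_mn^{3m^2}\Delta(z)^2$ times its integral over $J^m$. Integrating over $\lambda'$, the contribution of $\cB^c$ is at most
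\[
C_mn^{3m^2+m}\Delta(t)^2\,\PP(\cB^c).
\]
On the other hand, let $K_m^{\rm GUE}$ be the kernel of size $m$ for the same weight $e^{-nu^2/2}$. Since $K_r^{\rm GUE}-K_m^{\rm GUE}$ is positive semidefinite,
\[
\det[K_r^{\rm GUE}(t_i,t_j)]\ge\det[K_m^{\rm GUE}(t_i,t_j)]\ge c_m\Delta(t)^2e^{-n\sum t_i^2/2}.
\]
If $\sum t_i^2$ is at most a small constant, the ratio of the last two bounds is exponentially small. This proves (c).
\end{proof}

\subsection{The leading error and proof of Theorem \ref{sharp}}

In this subsection $\zeta=u/\sqrt\kappa$, so that $Y=\sum\zeta_i$. By \eqref{gauss}, and because the GUE kernel is a projection,
\begin{equation}\label{twovar}
\Var\sum_i\varphi(\zeta_i)\le\frac1r\E\sum_i\varphi'(\zeta_i)^2,\qquad\Var\sum_i\varphi(\zeta_i)\le\E\sum_i\varphi(\zeta_i)^2 .
\end{equation}
The second bound needs no smoothness. We first show that a map which nearly preserves the GUE changes a truncated trace only by a constant.

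\begin{lemma}\label{rigid}
Let $r\to\infty$ and $\kappa\to0$. Let $S=S_n$ be strictly increasing, with $\TV(\zeta,S(\zeta))=\cO(\kappa)$. Fix $h\in(0,1)$, and let $\phi(t)$ be the point of $[-2+h,2-h]$ nearest to $t$. Put $X=\sum\phi(\zeta_i)$ and $X^S=\sum\phi(S(\zeta_i))$. Then there are constants $e_n=\cO(\kappa)$ with
\[
\|X^S-X-e_n\|_{L^2}=o(\kappa).
\]
\end{lemma}

\begin{proof}
Let $\cN_t=\#\{i:\zeta_i\le t\}$ and $\varsigma^2=1+\sup_t\Var\cN_t$. Write ${\bf 1}_{(-\infty,t]}$ as a $1/d$-Lipschitz function plus a function bounded by ${\bf 1}_{[t,t+d]}$. Then \eqref{twovar} and the semicircle law give $\Var\cN_t\le2d^{-2}+2r(d+o(1))$, uniformly in $t$. Since $d>0$ is arbitrary, $\varsigma^2=o(r)$.

We claim that for $s<t$,
\begin{equation}\label{count}
\TV(\cN_s,\cN_t)\ge\frac1{24}\min\Big(1,\frac{\E\cN_t-\E\cN_s}\varsigma\Big).
\end{equation}
The variable $\cN_t$ is distributed as a sum of $r$ independent Bernoulli variables \cite{Ly}. Their parameters are the ordered eigenvalues of the Gram matrix of the Hermite functions on $(-\infty,t]$, and these increase with $t$. Interpolate the parameters linearly to obtain sums $\cN^\theta$, $0\le\theta\le1$, running from $\cN_s$ to $\cN_t$. Let $\chi(k)$ be the point of $[-6\varsigma,6\varsigma]$ nearest to $k-\E\cN_s$. Differentiating in each parameter gives
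\[
\frac d{d\theta}\E\chi(\cN^\theta)\ge(\E\cN_t-\E\cN_s)\,{\rm Prob}\big(|\cN^\theta-\E\cN_s|\le5\varsigma\big).
\]
As long as the mean has increased by at most $\varsigma$, the variance is at most $2\varsigma^2$, and the last probability exceeds $1/2$. Hence $\E\chi(\cN_t)-\E\chi(\cN_s)\ge\frac12\min(\varsigma,\E\cN_t-\E\cN_s)$. The left side is at most $12\varsigma\,\TV(\cN_s,\cN_t)$, which proves \eqref{count}.

Since $\#\{i:S(\zeta_i)\le S(t)\}=\cN_t$, the hypothesis gives $\TV(\cN_t,\cN_{S(t)})=\cO(\kappa)$ for every $t$. By \eqref{count}, $|\E\cN_{S(t)}-\E\cN_t|=\cO(\kappa\varsigma)$. By the Plancherel--Rotach asymptotics, the one-point function of $\zeta$ is at least $c_hr$ on $[-2+h,2-h]$. Thus $\sup|\phi\circ S-\phi|=\cO(\kappa\varsigma/r)$, and \eqref{twovar} gives
\[
\Var(X^S-X)=\cO(\kappa^2\varsigma^2/r)=o(\kappa^2).
\]
Put $e_n=\E(X^S-X)$. The variable $X$ is symmetric, so the hypothesis gives $\E\tanh(X+e_n)=\cO(\kappa)$. Since $\Var X\le1$, the increasing odd function $t\mapsto\E\tanh(X+t)$ has derivative at least $c$ on $[-1,1]$. Therefore $e_n=\cO(\kappa)$.
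\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We first show that $\widetilde\vartheta_n-\vartheta_n\to0$. Write $T_0(u)=a^\star+d_1u+d_2u^2+d_3u^3+\cdots$. Its defining equation gives
\[
d_1=w_2^{-1/2},\qquad\frac{d_2}{d_1}=-\frac{w_3}{6w_2^{3/2}},\qquad\frac{d_3}{d_1}=\frac{5w_3^2}{72w_2^3}-\frac{w_4}{24w_2^2}.
\]
Since $T\to T_0$,
\[
L_{11}\to\frac{d_3}{d_1}-\frac{d_2^2}{d_1^2}=\frac{w_3^2-w_2w_4}{24w_2^3}.
\]
Also $c_1\to w_2^{-1/2}f$ in Lipschitz norm on $\Sigma$. By Lemma \ref{conc}, $\Var_\QQ X_{c_1}=w_2^{-1}\Var_\QQ X_f+o(1)$, and $\int f\,d\nu_x$ has a bounded fourth moment under $\QQ$. Lemma \ref{err}(c) then gives $\Var_\QQ X_f=\Var\Tr f(\M)+o(1)$; the event $\cB^c$ contributes only $\cO(n^2e^{-cn})$. So $\widetilde\vartheta_n-\vartheta_n\to0$. Formula \eqref{exactTV} follows from \eqref{expansion} and
\[
\tfrac12\E|Y^2-1|=\E(Y^2-1){\bf 1}_{|Y|>1}=\sqrt{2/(\pi e)} .
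\]

Now let $r\to\infty$, and put $\zeta'=T^{-1}(y)/\sqrt\kappa$. Since $T$ is an increasing homeomorphism, the infimum in the theorem equals that of $\TV(\zeta',S(\zeta))$ over strictly increasing $S$. It suffices to consider sequences $S$ for which this distance is $\cO(\kappa)$, and Lemma \ref{rigid} applies to them.

Let $\chi:\R\to[0,1]$ be even and smooth, with bounded derivatives. Then $\E\chi'(X)=0$ by symmetry, so $\E\chi(X^S)=\E\chi(X)+o(\kappa)$. By \eqref{expansion},
\[
\TV(\zeta',S(\zeta))\ge\Big|\E\chi\Big(\sum_i\phi(\zeta_i')\Big)-\E\chi(X^S)\Big|=\kappa|\vartheta_n|\,\big|\E(Y^2-1)\chi(X)\big|+o(\kappa).
\]
By \eqref{twovar}, $\E(X-Y)^2\le r^{-1}\E\#\{i:|\zeta_i|>2-h\}$. This tends to $0$ as $r\to\infty$ and then $h\to0$. Finally let $\chi$ approach the indicator of $\{|t|>1\}$. This gives the matching lower bound.

It remains to treat $V(x)=x^2/2$. With $x=z+1/z$ and $z>1$, we have $-P_2'(x)=z-a$. Thus $a^\star=a+1/a$, and
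\[
w_2=\frac{a^2}{a^2-1},\qquad w_3=-\frac{2a^3}{(a^2-1)^3},\qquad w_4=\frac{6a^4(a^2+1)}{(a^2-1)^5}.
\]
Write $\M=\A+\M_0$, where $\M_0$ is an $n\times n$ GUE matrix. The Poincar\'e inequality gives
\[
\Var\big(\Tr f(\M)-\Tr f(\M_0)\big)\le\frac1n\E\|f'(\M)-f'(\M_0)\|_{\rm HS}^2\le\frac1n\|f''\|_\infty^2\Tr\A^2\to0 .
\]
If $f(2\cos\theta)=\sum f_k\cos k\theta$, then $\Var\Tr f(\M_0)\to\frac14\sum kf_k^2$ \cite{Jo}. Here $f_k=2a^{-k}/(a-a^{-1})$ for $k\ge1$, so the limit is $a^4/(a^2-1)^4$. Therefore
\[
\vartheta_n\to-\frac{3a^2+1}{12(a^2-1)^3}+\frac{a^2}{2(a^2-1)^3}=\frac{3a^2-1}{12(a^2-1)^3}.\qedhere
\]
\end{proof}

\section{The jumping outlier regime}

Choose each $J_i$ as in Section \ref{s-mod}, with $a_i^\star$ in place of $a^\star$. Section \ref{s-sep} supplies the event $\cB$ and the factorization \eqref{twogas}.

\subsection{Modified potentials and proof of Theorem \ref{jump}(a)}

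\begin{proof}[Proof of Theorem \ref{jump}(a)]
Fix $(r_1,\dots,r_q)$. Define $\sigma_i$, $\nu_i$ and $\Xi_i$ from $u^{(i)}$ as before. Let $\tau\in\mathcal C$, and let $\rho_i$ be a positive measure of mass $r_i$ on $[a_i^\star-\eps,a_i^\star+\eps]$. Let $T_i$ be given by Lemma \ref{ift} at $a_i^\star$, for the measure $\sigma_i/n$ and the potential
\[
W_\tau(z)-\frac2n\sum_{j\ne i}\int\log|z-s|\,\rho_j(ds).
\]
The added term is $\cO(\kappa)$ on $|z-a_i^\star|<\eps$, so the lemma applies. Define $\QQ$ by \eqref{Q}, with the integral replaced by $\sum_i\int\log|T_i(v)-x_j|\,\sigma_i(dv)$.

Send $(\tau,\rho_1,\dots,\rho_q)$ to the tuple formed by $\E_\QQ\sum\delta_{x_j}$ and the images of the $\sigma_i$ under the $T_i$. This is a continuous self-map of a compact convex set, so it has a fixed point. At the fixed point, the calculation of Proposition \ref{exact} gives the conditional law in the form \eqref{R}. The measure $\GG$ is replaced by the product of the $q$ GUE laws, and
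\begin{align*}
\Psi={}&\sum_i\iint L_{T_i}\,d\nu_i\,d\nu_i+2\sum_{i<j}\iint\log|T_i(u)-T_j(v)|\,\nu_i(du)\,\nu_j(dv)\\
&+\sum_i\iint\log|T_i(v)-s|\,\nu_i(dv)\,\nu_x(ds).
\end{align*}
Each new kernel extends to a bounded analytic function of $(u,v)$, so the middle sum is $\cO(\sum_{i<j}\Xi_i\Xi_j)$. As in Lemma \ref{err}, $|\log\E_\QQ e^\Psi|\le C\sum\Xi_i^2$ and $\|\Xi_i\|_{L^p}\le C\sqrt{p\kappa}$. Hence the density of the $q$ groups is $1+\cO(\kappa)$ in $L^1$, uniformly in $(r_1,\dots,r_q)$.
\end{proof}

\subsection{The occupation numbers and proof of Theorem \ref{jump}(b)}

\begin{proof}[Proof of Theorem \ref{jump}(b)]
For a regular single-band analytic potential and $\A=0$, the mean of a linear statistic that is analytic near the band differs from its equilibrium value by $\cO(1)$ \cite{BG}. In particular, uniformly for $t\in J$,
\[
\E\sum_{\lambda_j\in\Sigma}\log|t-\lambda_j|=ng(t)+\cO(1).
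\]
By (D), the ensemble of $n-r$ points with density proportional to $\Delta(x)^2\prod e^{-nV(x_j)}$ is obtained from this one by deleting $r$ points. By Proposition \ref{loc} it lies in $\cX$ with probability at least $1-e^{-cn}$. Let $\QQ_0$ be its law conditioned on $\cX$. Then $\E_{\QQ_0}\sum_j\log|t-x_j|=ng(t)+\cO(r)$. Jensen's inequality and Lemma \ref{conc} give, uniformly for $y\in J^r$,
\[
\log\E_{\QQ_0}\prod_{i,j}|y_i-x_j|=n\sum_ig(y_i)+\cO(r^2).
\]
Now integrate \eqref{twogas}, where $D(\mathbf a',x)=\Delta(x)$. The factors of $\Delta(y)^2$ that join different intervals contribute $e^{\cO(r^2)}$, and the values $P_2(a_i^\star)$ are all equal. Up to a common constant, the probability of $(r_1,\dots,r_q)$ given $\cB$ is therefore
\[
e^{\cO(r^2)}\prod_{i=1}^q\frac1{r_i!}\int_{J_i^{r_i}}\Delta(z)^2\prod_ke^{n(P_2(z_k)-P_2(a_i^\star))}\,dz .
\]
On $J_i$, the function $P_2-P_2(a_i^\star)$ lies between two negative multiples of $(z-a_i^\star)^2$. For fixed $c>0$ and $1\le k\le r$,
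\[
\frac1{k!}\int_{\R^k}\Delta(z)^2e^{-cn\sum z_j^2/2}\,dz=(2\pi)^{k/2}(cn)^{-k^2/2}\prod_{j<k}j!=\kappa^{k^2/2}e^{\cO(r^2)} .
\]
As in \eqref{norm}, restricting this integral to a fixed interval about $0$ costs at most a factor $2$. So the probability is proportional to $\kappa^{\frac12\sum r_i^2}e^{\cO(r^2)}$.

We have $\sum r_i^2=r^2/q+\sum(r_i-r/q)^2$, and the last sum is at most $q$ for some occupation vector. There are at most $(r+1)^q$ such vectors. For fixed $h>0$ it follows that
\[
\PP\Big(\sum_i(r_i-r/q)^2>q+hr^2\,\Big|\,\cB\Big)\le(r+1)^qe^{Cr^2}\kappa^{hr^2/2}\to0 .\qedhere
\]
\end{proof}

\appendix
\section{Proofs of the estimates in Section \ref{s-est}}\label{app}

\subsection{Background material}

Write $\vee$ and $\wedge$ for the entrywise maximum and minimum. A function $p\ge0$ is MTP$_2$ if $p(z)p(z')\le p(z\vee z')p(z\wedge z')$. We use two published results.
\begin{itemize}
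\item[(T1)] The minors of a given size of a strictly totally positive matrix are MTP$_2$ jointly in their ordered row and column indices \cite[Theorem 4.2]{Sk}, \cite[Theorem 12.1]{KT}. The kernel $e^{nbx}$ is strictly totally positive. So $\cD(b,x)$ is MTP$_2$ jointly in the decreasing vectors $b$ and $x$.
\item[(T2)] Let $p_1,p_2$ be probability densities with respect to a $\sigma$-finite product measure on $\R^d$. Suppose $p_1(z)p_2(z')\le p_1(z\wedge z')p_2(z\vee z')$ for all $z,z'$. Then $\int\varphi p_1\le\int\varphi p_2$ for every bounded increasing $\varphi$. Moreover, bounded increasing functions have nonnegative covariance under an MTP$_2$ density. These are the Holley and FKG inequalities; see \cite{KR}.
\end{itemize}
The function $\Delta$ is MTP$_2$ on decreasing vectors, because each factor $\max(x_i-x_j,0)$ is.

\subsection{Proofs of Lemmas \ref{force} and \ref{bridge}}

\begin{proof}[Proof of Lemma \ref{force}]
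By (T1), $\partial_{x_k}\log D(b,x)$ is nondecreasing in $b$. This extends by continuity to $b$ with repeated entries.

(a) We may assume that $b$ is strictly decreasing. As $b_N\to-\infty$, the function $e^{-nb_Nx_N}\cD(b,x)$ converges, with its derivatives, to the determinant without the last entries of $b$ and $x$. So deleting these entries does not increase $\partial_{x_k}\log D$ for $k<N$. Letting $b_1\to+\infty$ shows likewise that deleting the first entries does not decrease it. Iterate, and use \eqref{basic} and the identity $\partial_{x_k}\log D=nG_k+\sum_{j\ne k}(x_k-x_j)^{-1}$.

(b) If $b_{m+1}=b_1$, the claim follows from $G_1\le b_1$. Otherwise $m\ge1$. By monotonicity we may raise the first $m$ entries of $b$ to $b_1$ and the others to $b_{m+1}$. Put $\theta=n(b_1-b_{m+1})>0$ and
\[
h(t)=e^{-nb_1t}D(b,(t,x_2,\dots,x_N)).
\]
This is a polynomial of degree less than $m$, plus $e^{-\theta t}$ times a polynomial of degree less than $N-m$. It vanishes at $x_2,\dots,x_N$ and is positive for $t>x_2$. Hence $h^{(m)}=e^{-\theta t}P(t)$, with $P\not\equiv0$ and $\deg P\le N-1-m$.

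For $j\le m$, Rolle's theorem gives $N-1-j$ zeros of $h^{(j)}$, and the zeros for consecutive $j$ interlace. There are no other real zeros, since one more would give $P$ too many. By induction on $j$, each $h^{(j)}$ is positive to the right of its zeros, and in particular on $(x_2,\infty)$. The $i$th largest zero of $P$ is at most $x_{i+1}$. So on $[s,\infty)$,
\[
(\log h^{(m)})'\le d:=\max\Big\{0,\ -\theta+\sum_{j\ge2}\frac1{s-x_j}\Big\}.
\]
For $t>s$, Taylor's formula reads
\[
h(t)=\sum_{j<m}\frac{h^{(j)}(s)}{j!}(t-s)^j+(t-s)^m\int_0^1\frac{(1-v)^{m-1}}{(m-1)!}\,h^{(m)}(s+v(t-s))\,dv .
\]
Every term is positive and has logarithmic derivative at most $d+m/(t-s)$. The same bound therefore holds for $h'/h$. Take $t=x_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bridge}]
By \eqref{KMcG}, the probability in question, for a bridge ending at $t>x_1$, is
\[
\phi(t)=e^{-nb_0t}\,\frac{\cD((b_0,b),(t,x))}{\cD(b,x)}=1+\sum_{i=1}^NC_ie^{n(b_i-b_0)t}
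\]
with some constants $C_i$. The function $\phi$ vanishes at $x_1,\dots,x_N$. So $e^{nb_0t}\phi'(t)$ is a nonzero combination of the $N$ functions $e^{nb_it}$ that vanishes at points $z_j\in(x_{j+1},x_j)$, $1\le j<N$. It is therefore a multiple of $D(b,(t,z))$. The multiple is positive, because $\phi(x_1)=0$ and $\phi(\infty)=1$. Lemma \ref{force}(b) gives $(\log\phi')'\le-n\eta$ on $[s+\eps,\infty)$. Hence
\[
1-\phi(s+2\eps)=\int_{s+2\eps}^\infty\phi'\le e^{-n\eta\eps}\int_{s+\eps}^\infty\phi'\le e^{-n\eta\eps}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{conc}}

\begin{proof}
Call the density $p$. It is MTP$_2$ by (T1). For $x,x'$ in the box, define $x^\sharp$ and $x^\flat$ by
\[
(\Lambda,x)\vee(x',-\Lambda)=(\Lambda,x^\sharp),\qquad(\Lambda,x)\wedge(x',-\Lambda)=(x^\flat,-\Lambda).
\]
Thus $x_j^\sharp=\max(x_j,x'_{j+1})$ and $x_j^\flat=\min(x_{j-1},x_j')$, where $x_0=\Lambda$ and $x'_{N+1}=-\Lambda$. Both vectors lie in the box, because its bounds are nonincreasing in $j$. Together they have the same entries as $x$ and $x'$.

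Apply (T1) to the pairs $((B,b),(\Lambda,x))$ and $((b,-B),(x',-\Lambda))$, noting that $(B,b)\ge(b,-B)$ entrywise for large $B$. Divide by $e^{2nB\Lambda}$ and let $B\to\infty$. This gives
\[
D(b,x)D(b,x')\le D(b,x^\sharp)D(b,x^\flat),
\]
first for distinct $b_i$ and then for all $b$ by continuity.

Let $\widetilde p$ be the probability density proportional to $p(x)\prod_j\frac{\Lambda+x_j}{\Lambda-x_j}$. Up to a constant, $p(x)\widetilde p(x')$ equals
\[
\Delta(\Lambda,x)\,\Delta(x',-\Lambda)\,D(b,x)\,D(b,x')\prod_j\frac{w(x_j)w(x_j')}{(\Lambda-x_j)(\Lambda-x_j')} .
\]
Therefore $p(x)\widetilde p(x')\le p(x^\sharp)\widetilde p(x^\flat)$. Apply (T2) to the laws of $(x',-\Lambda)$ and $(\Lambda,x)$ on $\R^{N+1}$, with reference measure $dt+\delta_\Lambda+\delta_{-\Lambda}$ in each coordinate. With $X=\sum x_j$, we obtain
\[
\E_{\widetilde p}X\le\E_pX+2\Lambda .
\]

Let $m(t)$ be the mean of $X$ under the density proportional to $e^{tX}p$; it is nondecreasing in $t$. The derivative of $\log\frac{\Lambda+s}{\Lambda-s}$ is at least $2/\Lambda$. So $\widetilde p$ is an increasing function times $e^{2X/\Lambda}p$, and the FKG inequality gives $m(2/\Lambda)\le\E_{\widetilde p}X\le m(0)+2\Lambda$. The same argument with the weight $w(s)e^{-2s/\Lambda}$ gives $m(0)\le m(-2/\Lambda)+2\Lambda$. Integrating in $t$ yields $\log\E e^{\pm(X-\E X)/\Lambda}\le2$. Hence
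\[
\Var X\le2(e^2-1)\Lambda^2\le13\Lambda^2 .
\]

If $\Lip(\varphi)\le1$, then $X+X_\varphi$ and $X-X_\varphi$ are increasing. Their covariance $\Var X-\Var X_\varphi$ is nonnegative, which proves the variance bound. That bound also holds for each weight $we^{t\varphi}$. So the second derivative of $t\mapsto\log\E e^{t(X_\varphi-\E X_\varphi)}$ is at most $13\Lambda^2\Lip(\varphi)^2$. Integrating twice finishes the proof.
\end{proof}

\end{document}
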